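\documentclass[aps,prl,twocolumn]{revtex4-2}
\begin{document}
\title{Temperature of the High Pressure Insulator-Metal Transition in Fluid Oxygen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The metallization of fluid oxygen has been placed at 1.2 Mbar and 4500 K since its observation by shock
reverberation. We show that the first shock of that experiment already heats the liquid beyond this temperature,
and we derive a lower bound on the final temperature from the second law. For anvils that unload hydrodynamically
and a fluid that does not contract on heating, published Hugoniot temperatures give at least 5500 K at 1.2 Mbar,
and at least 7900 K at 1.9 Mbar, where less than 7000 K was reported. We determine how much contraction or
dissociation would be needed to escape the bound, and we bracket the internal energy of the metallic state.
\end{abstract}
\maketitle

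Dynamic compression has made conductors of the simplest molecular fluids: hydrogen \cite{nellis}, oxygen
\cite{bastea} and nitrogen \cite{chau}. These results test theories of the metal/insulator transition in
disordered matter and enter models of planetary interiors. Both uses require a temperature as well as a pressure,
but a reverberation experiment measures only the pressure. The temperature comes from a model, and in deuterium
its value has been at the center of a prolonged dispute \cite{knudson,celliers,desjarlais}.

For oxygen, Bastea, Mitchell and Nellis \cite{bastea} found that the conductivity levels off near
$1200\,(\Omega\,{\rm cm})^{-1}$ at 1.2 Mbar. They assigned to this state a density of 4.1 g/cm$^3$ and a
temperature of 4500 K, kept all their states up to 1.9 Mbar below 7000 K, and described the fluid as mostly
molecular. Militzer, Gygi and Galli \cite{militzer} simulated the fluid between 1000 and 6400 K, found gap closure
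at lower pressure, and cautioned that the experimental temperatures rest on empirical models. The molecular
character of the metal has been debated \cite{chau,comment}, and later first-principles work has treated the
Hugoniot \cite{wang} and the plasma \cite{driver}. The value 4500 K continues to be quoted \cite{driver}, and we
know of no revision of it.

In this letter we bound the temperature of the metallic states from below without adopting an equation of state
(EOS) away from the principal Hugoniot. The tools are classical: impedance matching and the increase of entropy
\cite{zeldovich,menikoff}. It is also well known that the first shock largely fixes the isentrope of a
reverberation experiment \cite{nellis,knudson}, and thermodynamic consistency has been used to test inferred
temperatures in deuterium \cite{desjarlais}. Our observation is that in oxygen the first shock is strong enough to
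contradict the reported final state. In hydrogen it carries a few percent of the final pressure. Liquid oxygen is
17 times denser, and there it carries about a third.

We describe the experiment as follows. A liquid layer of density $d_0=1.202$ g/cm$^3$, at 77 K and 0.32--0.38 mm
thick, lies between two sapphire anvils. A steady planar shock of pressure $P_f$ travels through the front anvil.
This is the pressure obtained from the projectile velocity, and the one at which the layer finally settles
\cite{bastea,nellis}. When the shock reaches the liquid the anvil partly unloads, and a first shock of pressure
$P_1$ crosses the layer, leaving it in equilibrium on the principal Hugoniot. Of the later flow we assume only
that it is adiabatic. For a thermal diffusivity of 0.1 cm$^2$/s, conduction in 300 ns affects 2 $\mu$m at each
face of a sample at least 80 $\mu$m thick. A black body at 8000 K radiates less than $10^{-4}$ of the shock energy
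in that time. The specific entropy of every interior fluid element therefore obeys
\begin{equation}
S_f\ge S_1 .
\label{second}
\end{equation}
With $U$ and $u$ the shock and particle velocities, the jump conditions give $T\,dS=u^2\,dU/U$ along the Hugoniot.
Since $U$ increases with $u$, Eq.~(\ref{second}) remains true if state 1 is replaced by any weaker Hugoniot state.
A lower bound on $P_1$ is thus sufficient.

We use pressures in GPa, velocities in km/s and densities in g/cm$^3$. The Hugoniots of sapphire \cite{erskine}
and oxygen are
\begin{eqnarray}
P&=&3.985\,(8.74+0.96\,u)\,u ,\label{sap}\\
P&=&1.202\,(2.44+1.175\,u)\,u .\label{oxy}
\end{eqnarray}
Equation (\ref{oxy}) reproduces to 0.01 km/s the points $(u,U)=(3.89,7.01)$, $(4.99,8.31)$ and $(6.18,9.70)$ of
Wang and Zhang \cite{wang}, whose Hugoniot agrees with the gas-gun data \cite{nm,hamilton}. Equation (\ref{sap})
gives the anvil velocity $u_f=2.665$ at $P_f=120$ and $u_f=3.838$ at $P_f=190$. The anvil unloads through a simple
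wave of acoustic impedance $Z(P)$, so the interface moves at
\begin{equation}
u_1=u_f+\int_{P_1}^{P_f}\frac{dP}{Z(P)}\equiv u_f+\frac{P_f-P_1}{\bar Z}.
\label{release}
\end{equation}
Combining Eqs.~(\ref{oxy}) and (\ref{release}),
\begin{equation}
1.412\,u_1^2+(2.933+\bar Z)\,u_1=P_f+\bar Z u_f .
\label{quad}
\end{equation}
Because $u_1>u_f$, both $u_1$ and $P_1$ decrease as $\bar Z$ increases.

We consider three values of $\bar Z$. The first, M, is the customary mirror-image approximation
$u_1=2u_f-u_A(P_1)$, where $u_A(P)$ is the inverse of Eq.~(\ref{sap}). The second, H, is an upper bound for any
anvil without strength that has convex isentropes and $(\partial P/\partial S)_V\ge0$, where $V=1/d$. Convexity
makes $Z$ decrease during unloading, so $\bar Z\le Z(P_f)$. Along the anvil Hugoniot
$dP=-Z^2dV+(\partial P/\partial S)_V\,dS$, with $dV<0$ and $dS>0$. Hence $Z(P_f)^2\le-dP/dV\equiv Z_H^2$, and
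Eq.~(\ref{sap}) yields
\begin{equation}
\bar Z\le Z_H=3.985\,(8.74+0.96u_f)\sqrt{1+\frac{1.92\,u_f}{8.74}} .
\end{equation}
The third, E, is an extreme allowance for strength. We set $\bar Z=1.4Z_H$, the factor being the ambient ratio of
longitudinal to bulk sound speed in sapphire. This amounts to elastic unloading through almost 90 GPa with no
softening, whereas the Hugoniot elastic limit is about 20 GPa or less \cite{kanel}. Averaging $1/Z$ between cases M
and E, we estimate that $\bar Z\le Z_H$ still holds at 1.2 Mbar if up to 30 GPa of the unloading is elastic.

The results are in Table~\ref{tab}, with first-shock temperatures $T_1$ on two independent scales. The
first-principles scale is a linear interpolation of the values 2413, 5258, 6489 and 8823 K at 19.4, 32.8, 49.8 and
71.9 GPa \cite{wang}. The chemical-model scale is the one used in Ref.~\cite{bastea} itself: 6500 K at 40 GPa
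\cite{hamilton}, nearly three times the value at 18 GPa. We take 2200 K for the latter and interpolate linearly.
At 1.2 Mbar every entry exceeds the reported final temperature. No interpolation is needed for this conclusion if
$\bar Z\le71$, since $P_1$ then exceeds the tabulated 32.8 GPa.

\begin{table}
\caption{First-shock state of liquid oxygen from Eq.~(\ref{quad}). Pressures are in GPa, $u_1$ in km/s, $\bar Z$
in GPa\,s/km and temperatures in K. The last column is the final temperature reported in Ref.~\cite{bastea}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$P_f$ & case & $\bar Z$ & $u_1$ & $P_1$ & $T_1$ \cite{wang} & $T_1$ (chem.) & reported\\
\hline
120 & M & 48.9 & 4.32 & 39.0 & 5700 & 6300 & 4500\\
120 & H & 56.7 & 4.14 & 36.4 & 5500 & 5800 & 4500\\
120 & E & 79.4 & 3.78 & 31.3 & 4900 & 4800 & 4500\\
190 & M & 55.9 & 6.01 & 68.6 & 8500 & $>6500$ & $<7000$\\
190 & H & 67.2 & 5.73 & 63.1 & 7900 & $>6500$ & $<7000$\\
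190 & E & 94.1 & 5.27 & 54.8 & 7000 & $>6500$ & $<7000$\\
\end{tabular}
\end{ruledtabular}
\end{table}

At 1.2 Mbar the shock in sapphire, at 11.3 km/s, may be preceded by an elastic wave at about 11.6 km/s
\cite{barker,kanel}. In a 2 mm anvil the lead is under 5 ns. The weak wave sent into the liquid, at no more than
about 3.4 km/s, is then overtaken by the main shock within about 30 $\mu$m. Our bounds refer to the remaining nine
tenths of the layer. At 1.9 Mbar the precursor is overdriven. We make no claim about the low pressure shots, where
it matters more.

We now ask whether further compression can cool the fluid below $T_1$. Let
\begin{equation}
\Sigma(T)=S(P_1,T)-S(P_f,T)=\int_{P_1}^{P_f}\left(\frac{\partial V}{\partial T}\right)_P dP
\end{equation}
be the entropy removed by isothermal compression from $P_1$ to $P_f$. Let $C>0$ be a lower bound on the heat
capacity $C_P$. For classical nuclei we may take $C=3k_B$ per O$_2$, or 0.78 J/(g\,K). This is their kinetic
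contribution, while the configurational and electronic contribution to $C_V$ is a variance and cannot be negative.

Suppose that $T_f\le T_*<T_1$. For any $T$ between $T_*$ and $T_1$, integration along the two isobars gives
\begin{eqnarray*}
S(P_1,T)&\le&S_1-C\ln(T_1/T),\\
S(P_f,T)&\ge&S_f+C\ln(T/T_*).
\end{eqnarray*}
A first-order transition on either isobar only strengthens these inequalities. Subtracting them and using
Eq.~(\ref{second}),
\begin{equation}
\Sigma(T)\le-C\ln(T_1/T_*)\qquad\mbox{for all }T_*\le T\le T_1 .
\label{anomaly}
\end{equation}
Integration over $T$, with $S=-\partial G/\partial T$ and $V=\partial G/\partial P$, gives a form that involves
only two isotherms:
\begin{equation}
\int_{P_1}^{P_f}\![V(P,T_1)-V(P,T_*)]\,dP\le-C\,(T_1-T_*)\ln\frac{T_1}{T_*}.
\label{area}
\end{equation}
Cooling therefore requires compression to raise the entropy on every isotherm between $T_*$ and $T_1$. A single
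normal isotherm in that interval excludes $T_f\le T_*$. In particular,
\begin{equation}
\Sigma(T_1)\ge0\quad\Longrightarrow\quad T_f\ge T_1 .
\label{floor}
\end{equation}
This is our main inequality. It uses neither the final density nor the pattern of the later waves, and it
constrains the thermal expansion only on average. With case H and the first-principles scale it gives
\begin{equation}
T_f(1.2\,{\rm Mbar})\ge5500\,{\rm K},\quad T_f(1.9\,{\rm Mbar})\ge7900\,{\rm K}.
\label{result}
\end{equation}
On the temperature scale of Ref.~\cite{bastea} the first bound is 5800 K, or 6300 K with the customary release.

Equation (\ref{floor}) cannot be improved using only the Hugoniot up to state 1. Take $E=E_c(V)+E_t(S)$, for which
$\Sigma=0$. Let $-E_c'(V)$ equal the Hugoniot pressure down to $V_1$ and continue linearly beyond it, and let
$E_t'(S)$ equal the Hugoniot temperature. This fluid has the given Hugoniot, its later waves produce no entropy,
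and $T_f=T_1$. More information does raise the bound. If the Gr\"uneisen parameter
$\Gamma=-(\partial\ln T/\partial\ln V)_S$ is at least $\Gamma_0$ on the isentrope through state 1, we may follow
that isentrope to $V_f$ and then heat at constant volume to $S_f$. This gives
\begin{equation}
T_f\ge T_1\,(d_f/d_1)^{\Gamma_0}.
\label{gamma}
\end{equation}

Cooling on reshock does occur in dissociating nitrogen \cite{radousky}, so the sign of $\Sigma$ needs examination.
For $T_1=5500$ K and $T_*=4500$ K, Eq.~(\ref{anomaly}) demands $\Sigma\le-0.16$ J/(g\,K). Since $\Sigma$ is also
the integral of $(\partial P/\partial T)_V$ over a volume interval of about 0.11 cm$^3$/g, that coefficient would
have to average $-1.4$ MPa/K or less. The published simulations indicate the opposite sign. At 2.8 g/cm$^3$ the
pressure rises from 24 GPa at 1000 K to 34 GPa at 3000 K, or $+5$ MPa/K \cite{militzer}. At 3.6 g/cm$^3$ and 3000 K
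it is 84 GPa \cite{militzer}. A power law through the two 3000 K points gives 29.8, 43.6 and 61.4 GPa at 2.7, 3.0
and 3.3 g/cm$^3$. The hotter Hugoniot states of the same densities lie at 32.8, 49.8 and 71.9 GPa \cite{wang},
which corresponds to $+1.3$, $+1.8$ and $+1.8$ MPa/K. This comparison mixes two calculations and stops at 72 GPa,
so it supports the hypothesis of Eq.~(\ref{floor}) without proving it. With $C_V\approx6k_B$ per O$_2$ it suggests
$\Gamma\approx0.3$. Inserting this value in Eq.~(\ref{gamma}), with $d_1=2.83$ and $d_f=4.1$, we estimate
6400--7000 K at 1.2 Mbar for case M, before counting the heat from the later shocks.

Within the chemical picture of Ref.~\cite{bastea} we can allow for cooling by dissociation explicitly. Let $x$ be
the dissociated fraction, and let the reaction enthalpy $\partial H/\partial x$ at $(P_1,T_1)$ lie between 0 and
$D$. The Gibbs energy at $(P_1,T_1)$ is smallest at the equilibrium value $x_1$, so
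\[
T_1[S(P_1,T_1,x_f)-S_1]\le H(x_f)-H(x_1)\le D\,\delta x ,
\]
where $\delta x=\max(x_f-x_1,0)$. Repeating the derivation of Eq.~(\ref{anomaly}) at the fixed composition $x_f$,
we find that $T_f<T_1$ requires
\begin{equation}
D\,\delta x\ge T_1\left[\Sigma_x+C\ln(T_1/T_f)\right].
\label{chem}
\end{equation}
Here $\Sigma_x$ is $\Sigma$ at frozen composition, on any isotherm between $T_f$ and $T_1$. No mixing rule is
involved. If $\Sigma_x\ge0$ and dissociation does not advance after the first shock, cooling is impossible. For
$T_1=5800$ K, $T_f=4500$ K and $D=6$ eV, somewhat above the 5.1 eV bond energy, Eq.~(\ref{chem}) gives
$\delta x\ge6\%$ even when $\Sigma_x=0$. The value 5 MPa/K for the purely molecular fluid suggests
$\Sigma_x\approx2k_B$ per O$_2$, and then about a quarter of the molecules would have to break after the first
shock. Reference \cite{bastea} does not quote $x$ at 1.2 Mbar, but gives about 7\% on the Hugoniot at 0.4 Mbar and
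2.4\% after reverberation to 1 Mbar. The low temperature and the weak dissociation thus work against each other.

The jump conditions also fix the energy of the metallic state within narrow limits, whatever the sign of $\Sigma$.
For this purpose only, we take the later waves to be a sequence of compressive shocks. Then $E_f-E_1$ is the area
under their Rayleigh lines in the $(V,P)$ plane. Each shock is subsonic relative to the fluid behind it, and the
next is supersonic relative to that same fluid, so successive lines steepen. The polygon is convex and lies below
its chord, which bounds the area from above.

For the lower bound, let $\Delta V=V_1-V_f$. The second shock brings the fluid to the velocity $u_A(P_2)$ of the
rear anvil, so
\[
[u_1-u_A(P_2)]^2=(P_2-P_1)(V_1-V_2)\le(P_2-P_1)\,\Delta V .
\]
Hence $P_2\ge P^*$, the pressure with $u_A(P^*)<u_1$ at which the two outer expressions are equal. All later
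pressures exceed $P_2$, so the area is at least $P_2\Delta V-[u_1-u_A(P_2)]^2/2$. This expression increases with
$P_2$, and evaluating it at $P^*$ we obtain
\begin{equation}
\frac{P_1+P^*}{2}\le\frac{E_f-E_1}{\Delta V}\le\frac{P_1+P_f}{2}.
\label{energy}
\end{equation}
For case M at 1.2 Mbar and $d_f=4.1$ we have $\Delta V=0.110$ cm$^3$/g, $P^*=87$ GPa and
$E_1-E_0=u_1^2/2=9.3$ kJ/g. Thus $E_f-E_0$ lies between 16.2 and 18.1 kJ/g, or 2.7--3.0 eV per atom above the
cryogenic liquid. A simulation intended to represent the transition can be set to this energy, with its
temperature as an output.

We can only conjecture how the low value arose. The densities of Ref.~\cite{bastea} came from a hydrodynamic code
and the temperatures from a separate chemical model. If the latter was matched to pressure and density, the
inference is poorly conditioned. With a bulk modulus near 400 GPa, an error of 1\% in density displaces the
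temperature by about 1000 K or more.

The measured pressures and conductivities are unaffected, but their interpretation changes. The activation energy
$E_a=2k_BT\ln(\sigma_0/\sigma)$ is proportional to the assumed temperature, so its values close to the transition
need upward revision. At 5500 K a factor of two in conductivity corresponds to 0.66 eV, which limits how well gap
closure can be located. The 1.2 Mbar sample also passes through a first-shock state in the range 30--50 GPa, where
the Hugoniot itself crosses over to metallic behavior \cite{wang}. Finally, the simulations nearest to the revised
state find 79\% molecules at 3.6 g/cm$^3$ and 5000 K, and 58\% at 4.5 g/cm$^3$ and 6400 K, with lifetimes of only
3 and 1.5 vibrational periods \cite{militzer}. This suggests that the observed metal is a rapidly reacting fluid.

Our result is a bound and not a measurement. We have not obtained a useful upper limit, both Hugoniot temperature
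scales are calculated, and Eq.~(\ref{result}) depends on the stated conditions on $\bar Z$ and $\Sigma$. Each of
these inputs can be tested. The transit time of the first shock would give $P_1$ directly, pyrometry of a single
shock would give $T_1$, and two computed isotherms would decide Eq.~(\ref{area}). If the fluid expands normally,
reaching 1.2 Mbar at 4500 K requires a first shock below about 30 GPa. The conductivity of oxygen at that state,
which is the one closer to the metallic solid, then remains to be measured.

\begin{thebibliography}{99}
\bibitem{nellis} W. J. Nellis, S. T. Weir and A. C. Mitchell, Phys. Rev. B {\bf 59}, 3434 (1999).
\bibitem{bastea} M. Bastea, A. C. Mitchell and W. J. Nellis, Phys. Rev. Lett. {\bf 86}, 3108 (2001).
\bibitem{chau} R. Chau, A. C. Mitchell, R. W. Minich and W. J. Nellis, Phys. Rev. Lett. {\bf 90}, 245501 (2003).
\bibitem{knudson} M. D. Knudson {\it et al.}, Science {\bf 348}, 1455 (2015).
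\bibitem{celliers} P. M. Celliers {\it et al.}, Science {\bf 361}, 677 (2018).
\bibitem{desjarlais} M. P. Desjarlais, M. D. Knudson and R. Redmer, Science {\bf 363}, eaaw0969 (2019).
\bibitem{militzer} B. Militzer, F. Gygi and G. Galli, Phys. Rev. Lett. {\bf 91}, 265503 (2003);
arXiv:cond-mat/0302522.
\bibitem{comment} M. Bastea and S. Bastea, arXiv:cond-mat/0312637.
\bibitem{wang} C. Wang and P. Zhang, J. Chem. Phys. {\bf 132}, 154307 (2010). We use Table I of arXiv:0911.5563.
\bibitem{driver} K. P. Driver, F. Soubiran, S. Zhang and B. Militzer, J. Chem. Phys. {\bf 143}, 164507 (2015).
\bibitem{zeldovich} Ya. B. Zel'dovich and Yu. P. Raizer, {\it Physics of Shock Waves and High-Temperature
Hydrodynamic Phenomena} (Academic, New York, 1966).
\bibitem{menikoff} R. Menikoff and B. J. Plohr, Rev. Mod. Phys. {\bf 61}, 75 (1989).
\bibitem{erskine} D. Erskine, in {\it High-Pressure Science and Technology -- 1993} (AIP, New York, 1994), p. 141.
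The fit covers 80--340 GPa. Cases H and E use it only within this range, while case M extrapolates it.
\bibitem{nm} W. J. Nellis and A. C. Mitchell, J. Chem. Phys. {\bf 73}, 6137 (1980).
\bibitem{hamilton} D. C. Hamilton, W. J. Nellis, A. C. Mitchell, F. H. Ree and M. van Thiel, J. Chem. Phys.
{\bf 88}, 5042 (1988). The temperature is as quoted in Ref.~\cite{bastea}.
\bibitem{kanel} G. I. Kanel, W. J. Nellis, A. S. Savinykh, S. V. Razorenov and A. M. Rajendran, J. Appl. Phys.
{\bf 106}, 043524 (2009).
\bibitem{barker} L. M. Barker and R. E. Hollenbach, J. Appl. Phys. {\bf 41}, 4208 (1970).
\bibitem{radousky} H. B. Radousky, W. J. Nellis, M. Ross, D. C. Hamilton and A. C. Mitchell, Phys. Rev. Lett.
{\bf 57}, 2419 (1986).
\end{thebibliography}
\end{document}
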